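\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\La}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Biunitary matrices and dual-unitary gates]{Determinants of biunitary
matrices, and the components of the space of dual-unitary gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ratio of the determinants of a biunitary matrix and of its block
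transpose is shown to be locally constant, and its values are shown to be
exactly the algebraic numbers of absolute value one. This settles the
question whether the dual-unitary gates on two $d$-level systems form a
connected space. They do only for $d\le 2$, and for $d\ge 3$ there are at
least $2^{cd^2}$ components, with $c>0$ an absolute constant. For large $d$
the same bound holds for quantum Latin squares of order $d$, on which the
invariant extends the Alon--Tarsi sign.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dual-unitary gates.}

Let $U=(U_{ij})$ be an $n\times n$ matrix whose entries are complex
$k\times k$ matrices, and let $U^\Gamma=(U_{ji})$ be its block transpose. One
calls $U$ \emph{biunitary} if both $U$ and $U^\Gamma$ are unitary. Such
matrices form a compact real algebraic set $\Bi(n,k)$. In subfactor theory
they describe the commuting squares of vertex type \cite{KS,Sr}. For $n=k=d$
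they are, after multiplication by the swap, the \emph{dual-unitary gates} of
\cite{BKP}, that is, the gates on two $d$-level systems which are unitary in
both the time and the space direction. Circuits built from these gates are
exactly solvable models of many-body quantum dynamics; see \cite{BCP} for a
survey.

For $d=2$ the dual-unitary gates have an explicit parametrization \cite{BKP},
and they form a connected space. More generally, there is a normal form for
$\Bi(2,k)$ \cite{Sr}. For general $d$ many families are known, but no
classification. The first topological question is therefore the following.
\begin{center}
\emph{Can every dual-unitary gate be deformed into every other one?}
\end{center}

Jonnadula, Mandayam, \.Zyczkowski and Lakshminarayan \cite{JMZL} observed
numerically a gap in the entangling powers of dual-unitary gates for $d=3$,
and suggested that the space is disconnected in this case. A recent note of
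Seelman \cite{Se} states a bound which confirms such a gap, and hence
disconnectedness, for $d=3$. We know of no earlier result which decides the
question for $d\ge4$ or which bounds the number of components from below as
$d$ grows.

\subsection{The ratio of the two determinants.}

We answer the question for all sizes by means of the number
\[
\theta(U)=\det U/\det U^\Gamma .
\]
The logarithmic derivatives of the two determinants are traces, and these
traces are the same sum taken in two different orders. Thus $\theta$ is
constant on the components of $\Bi(n,k)$. The work lies in finding out which
values it takes. Our results are the following.
\begin{enumerate}
\item The space $\Bi(n,k)$ is connected if and only if $\min(n,k)\le2$.
\item As $n$ and $k$ vary, the values of $\theta$ are exactly the algebraic
numbers of absolute value one.
\item There is a constant $c>0$ such that, for all $d\ge3$, the space of
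dual-unitary gates has at least $2^{cd^2}$ components.
\end{enumerate}
In particular, any classification of dual-unitary gates by connected families
must involve at least $2^{cd^2}$ families.

Statement (1) follows quickly once $\theta$ is available. For (2) and (3) we
construct quantum Latin squares. On these, $\theta$ is the product of the row
determinants divided by the product of the column determinants. We reduce to
finding two lists of orthonormal bases of $\CC^6$ which consist of the same
vectors, grouped differently, and whose products of determinants have a
prescribed ratio. To find them we work in the group generated by the unit
vectors, subject to the relations which identify bases of equal determinant
up to sign. Suitable combinations of vectors satisfy a parallelogram law in
this group. Together with the trace form of the number field $\Q(\lambda)$,
this law produces the required lists for every algebraic $\lambda$ on the
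unit circle.

Two special cases of the invariant have appeared before. On ordinary Latin
squares it is the sign of Alon and Tarsi \cite{AT}. On squares built from
complex Hadamard matrices it is expressed through the function
$\det(H)^d/\prod H_{ij}$. Bondal and Zhdanovskiy \cite{BZ} showed that
Hadamard matrices are critical points of this function, which implies local
constancy in that case. The use of sums over orthonormal bases goes back to
Gleason's frame functions \cite{Gl}, and the way in which algebraicity enters
is analogous to the role of derivations in Jessen's treatment of the Dehn
invariant \cite{Je}. Our proofs do not depend on the results of these papers.

\subsection{Outline of the paper.}

Section~\ref{sec:conv} fixes the notation and lists the facts from real
algebraic geometry which we use. In section~\ref{sec:inv} we define $\theta$,
prove that it is locally constant and compute it on quantum Latin squares.
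Section~\ref{sec:cyc} reduces the construction of squares with a given
invariant to a congruence between formal sums of unit vectors. This
congruence is established in section~\ref{sec:par}, with a bound on its cost
in the cases needed for counting. The main results are proved in
section~\ref{sec:main}.

Two computations are postponed. The parallelogram law is verified in
appendix~\ref{app:q}, and the connectedness of $\Bi(2,k)$ in
appendix~\ref{app:two}.

\section{Conventions and preliminaries}\label{sec:conv}

\subsection{}
We write $\T$ for the unit circle in $\CC$, $e_i$ for the standard basis
vectors of $\CC^d$ and $E_{ij}$ for the matrix units. The determinant of an
ordered basis of $\CC^d$ is that of the matrix having these vectors as
columns. The determinant of an unordered basis is defined up to sign.

\subsection{}\label{par:dual}
We identify a block matrix $U=(U_{ij})$ with the operator
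$\sum E_{ij}\otimes U_{ij}$ on $\CC^n\otimes\CC^k$. Then $U^\Gamma$ is the
partial transpose of $U$ in the first factor. The partial transpose in the
second factor is the ordinary transpose of $U^\Gamma$. Hence exchanging the
two factors identifies $\Bi(n,k)$ with $\Bi(k,n)$.

A unitary operator $G$ on $\CC^d\otimes\CC^d$ is \emph{dual-unitary} if the
matrix $G^R$ with entries $G^R_{ij,ab}=G_{ia,jb}$ is unitary as well. If
$\sigma$ denotes the swap of the two factors, then $(G\sigma)^\Gamma$ is the
transpose of $G^R\sigma$. Thus $G\mapsto G\sigma$ is a homeomorphism from the
space of dual-unitary gates onto $\Bi(d,d)$, and we work with the latter.

\subsection{}
A \emph{quantum Latin square} of order $d$ \cite{MV} is a $d\times d$ array
$L=(v_{ij})$ of vectors in $\CC^d$ in which every row and every column is an
orthonormal basis. We denote the space of these by $\La(d)$. Ordinary Latin
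squares are the arrays whose entries are standard basis vectors.

\subsection{}\label{par:real}
Let $V\subset\R^N$ be the zero set of finitely many polynomials with rational
coefficients. We need three standard facts.
\begin{enumerate}
\item $V$ has finitely many connected components. Any two points of the same
component are joined in $V$ by a continuous path which is $C^1$ outside a
finite set \cite[chapter~2]{BCR}.
\item The image of $V$ under a polynomial function with rational coefficients
is a semialgebraic subset of $\R$ defined over $\Q$ (Tarski--Seidenberg; see
\cite[chapters~1 and~5]{BCR}). If the image is finite, it therefore consists
of algebraic numbers.
\item If the defining polynomials have degree at most two, then $V$ has at
most $2\cdot3^{N-1}$ components \cite{Mi}.
\end{enumerate}

\section{Definition of the invariant}\label{sec:inv}

\begin{dfi}
For $U\in\Bi(n,k)$ we set $\theta(U)=\det U/\det U^\Gamma\in\T$.
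\end{dfi}

\begin{pro}\label{pro:const}
The function $\theta$ is constant on each connected component of $\Bi(n,k)$,
and its values are algebraic numbers.
\end{pro}

\begin{proof}
Along a $C^1$ path $W$ of unitary matrices we have
\[
\frac{1}{\det W}\,\frac{d}{dt}\det W=\tr(W^*\dot W)
=\sum_{x,y}\overline{W_{xy}}\,\dot W_{xy}.
\]
The map $U\mapsto U^\Gamma$ is a fixed permutation of the matrix entries, so
the last sum is the same for $W=U$ and for $W=U^\Gamma$. Hence $\theta$ has
derivative zero along every $C^1$ path in $\Bi(n,k)$. By
\ref{par:real}(1) it is constant on components and takes finitely many
values. The real and imaginary parts of
$\theta(U)=\det U\cdot\overline{\det U^\Gamma}$ are polynomials with rational
coefficients in the real and imaginary parts of the entries of $U$, so
\ref{par:real}(2) applies.
\end{proof}

The invariant is compatible with both of the usual ways of enlarging a gate.

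\begin{lem}\label{lem:pad}
Let $U\in\Bi(n,k)$.
\begin{enumerate}
\item Let $n'\ge n$ and $k'\ge k$, and extend $U$ to
$\CC^{n'}\otimes\CC^{k'}$ by the identity on the orthogonal complement of
$\CC^n\otimes\CC^k$. The extension is biunitary and has the same invariant as
$U$.
\item If $V\in\Bi(n',k')$, then $U\otimes V\in\Bi(nn',kk')$ and
$\theta(U\otimes V)=\theta(U)^{n'k'}\theta(V)^{nk}$.
\end{enumerate}
\end{lem}

\begin{proof}
Block transposition fixes diagonal matrices. Hence the block transpose of the
extension of $U$ is the extension of $U^\Gamma$, which gives (1). Statement
(2) follows from $(U\otimes V)^\Gamma=U^\Gamma\otimes V^\Gamma$.
\end{proof}

\begin{dfi}
For $L=(v_{ij})\in\La(d)$ we set
\[
\alpha(L)=\frac{\prod_i\det(v_{i1},\dots,v_{id})}
{\prod_j\det(v_{1j},\dots,v_{dj})}\in\T .
\]
\end{dfi}

It is well known that quantum Latin squares give rise to biunitary matrices;
see \cite{BN,RV} for constructions of this kind. We use the following one, in
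which indices are read modulo $d$:
\[
U_L=\sum_{i,j}E_{ij}\otimes v_{ij}\,e_{i+j}^* .
\]

\begin{lem}\label{lem:qls}
For $L\in\La(d)$ the matrix $U_L$ is biunitary, and $\theta(U_L)=\alpha(L)$.
In particular, $\alpha$ is locally constant on $\La(d)$ and takes algebraic
values.
\end{lem}

\begin{proof}
The operator $U_L$ sends $e_j\otimes e_{i+j}$ to $e_i\otimes v_{ij}$. Thus
$U_L=D\Pi$, where $\Pi$ is the permutation matrix sending
$e_j\otimes e_{i+j}$ to $e_i\otimes e_j$, and $D$ is block diagonal with
$i$-th block $(v_{i1},\dots,v_{id})$. So $U_L$ is unitary, and its
determinant is $\det\Pi$ times the numerator of $\alpha(L)$. Moreover
$U_L^\Gamma=U_{L'}$ for the transposed square $L'=(v_{ji})$. So $U_L^\Gamma$
is unitary, and its determinant is $\det\Pi$ times the denominator of
$\alpha(L)$. The last statement follows from Proposition~\ref{pro:const}.
\end{proof}

\begin{exa}\label{exa:sign}
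On an ordinary Latin square, $\alpha$ is the product of the signs of all row
and column permutations, which is the Alon--Tarsi sign. For any
$L\in\La(d)$, exchanging two rows permutes the row determinants and changes
the sign of every column determinant, so it multiplies $\alpha(L)$ by
$(-1)^d$. The symmetric square $(e_{i+j})$ has $\alpha=1$. Hence $\alpha$
takes the value $-1$ on $\La(3)$.
\end{exa}

\begin{exa}\label{exa:seven}
Let $H$ and $F$ be complex Hadamard matrices of order $d$, so that their
entries lie in $\T$ and $H/\sqrt d$, $F/\sqrt d$ are unitary. The vectors
$v_{ij}=d^{-1/2}(H_{xi}F_{xj})_x$ form a quantum Latin square $L$ with
\[
\alpha(L)=\frac{u(F)}{u(H)},\qquad\text{where}\quad
u(H)=\frac{\det(H/\sqrt d)^d}{\prod_{x,y}H_{xy}} .
\]
Take $d=7$ and let $F$ be the Fourier matrix. Then $u(F)$ is a root of unity.
Put $s=i\sqrt7$ and $a=(s-3)/4$. Let $H_{xy}=a$ if $x-y$ is a quadratic
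nonresidue modulo $7$, and $H_{xy}=1$ otherwise. This is a known circulant
Hadamard matrix (see \cite{TZ}). Its eigenvalues are $4+3a=-sa$ and, three
times each,
\[
(a-1)(-1-s)/2=-sa,\qquad (a-1)(-1+s)/2=-s .
\]
Hence $u(H)=(ia^4)^7/a^{21}=-ia^7$. Since $2a^2+3a+2=0$, the number $a$ is
not an algebraic integer, and so $\alpha(L)$ has infinite order.

A real biunitary matrix has $\theta=\pm1$. Therefore $U_L\in\Bi(7,7)$ cannot
be deformed to a real matrix, and in particular not to a permutation matrix.
By Lemma~\ref{lem:pad} this remains so after extending $U_L$ by the identity
or tensoring it with any real biunitary matrix.
\end{exa}

\section{Cycles of orthonormal bases}\label{sec:cyc}

In a quantum Latin square every row meets every column. This is hard to
arrange directly, so we first drop the requirement and then restore it by a
completion argument.

\begin{dfi}
A \emph{cycle of length $m$} is a $6$-regular bipartite multigraph with $m$
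\emph{row vertices} and $m$ \emph{column vertices}, whose edges are labelled
by vectors of $\CC^6$ in such a way that the six labels at each vertex form
an orthonormal basis. Its \emph{holonomy} is the product of the determinants
of the bases at the row vertices, divided by the corresponding product for
the column vertices. It is an element of $\T$ defined up to sign. The cycle
is \emph{simple} if it has no multiple edges.
\end{dfi}

\begin{pro}\label{pro:pack}
Let $Z_1,\dots,Z_s$ be simple cycles of length at most $d/2$, with holonomies
$\pm z_1,\dots,\pm z_s$, and assume $s\le d/72$. Then there is $L\in\La(d)$
with $\alpha(L)=\pm z_1\cdots z_s$.
\end{pro}

\begin{proof}
Write $\CC^d=E_1\oplus\dots\oplus E_s\oplus E'$, where each $E_j$ is spanned
by six consecutive standard basis vectors and is identified with $\CC^6$. We
fill an empty $d\times d$ array in stages. In stage $j$ we fill six new cells
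in every row and every column, and their entries form an orthonormal basis of
$E_j$.

Suppose the stages before $j$ are complete, and let $m$ be the length of
$Z_j$. Assign the row vertices of $Z_j$ to $m$ distinct rows. Then assign the
column vertices one at a time to distinct columns, in such a way that the
cells corresponding to edges are empty. This is possible. Indeed, the six
rows adjacent to a given column vertex contain $36(j-1)<d/2$ filled cells in
total, and fewer than $m\le d/2$ columns have been assigned already. Since
$Z_j$ is simple, distinct edges correspond to distinct cells. Write the label
of each edge, viewed in $E_j$, into its cell.

There remain $p=d-m\ge d/2$ unassigned rows and as many unassigned columns.
Consider the bipartite graph of empty cells between them. As long as each of
these rows and columns has at most $6s\le p/2$ filled cells, all degrees in
this graph are at least $p/2$, and it has a perfect matching by Hall's
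theorem. We can therefore choose six disjoint perfect matchings one after the
other. Fill them with the six standard basis vectors of $E_j$, one vector for
each matching. This completes stage $j$.

After stage $s$ the empty cells form a $(d-6s)$-regular bipartite graph. By
K\H{o}nig's theorem it is a disjoint union of $d-6s$ perfect matchings, which
we fill with the standard basis vectors of $E'$. The result is a quantum
Latin square $L$. Up to sign, the determinant of a row or column of $L$ is
the product of the determinants at the vertices assigned to it. The formula
for $\alpha(L)$ follows.
\end{proof}

We next translate the existence of cycles into a statement about an abelian
group.

\begin{dfi}
Let $\Z[S]$ be the free abelian group on symbols $[v]$, where $v$ runs
through the unit sphere $S$ of $\CC^6$. For an orthonormal basis $F$ put
$[F]=\sum_{v\in F}[v]$. An \emph{elementary relation} is an element
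$[F]-[F']$ with $\det F=\pm\det F'$. For $\xi,\eta\in\Z[S]$ we write
$\xi\equiv\eta$ if $\xi-\eta$ is a sum of elementary relations. The least
number of summands is the \emph{cost} of this congruence.
\end{dfi}

The negative of an elementary relation is again one, so $\equiv$ is
congruence modulo a subgroup.

\begin{lem}\label{lem:cycle}
Let $\lambda\in\T$, and suppose that
$4[\lambda e_1]\equiv4[\bar\lambda e_1]$ at cost $r$. Then there is a simple
cycle of length $6(r+4)$ with holonomy $\pm\lambda^{48}$.
\end{lem}

\begin{proof}
Put $F_\lambda=(\lambda e_1,e_2,\dots,e_6)$. By assumption there is an
equality
\[
4[F_\lambda]+\sum_{j=1}^r[G_j']=4[F_{\bar\lambda}]+\sum_{j=1}^r[G_j]
\]
in $\Z[S]$, with orthonormal bases $G_j,G'_j$ such that
$\det G_j=\pm\det G'_j$. Take the $r+4$ bases on the left as row vertices and
those on the right as column vertices. Each vector occurs equally often on
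the two sides. Pair off these occurrences, and let each pair be an edge
labelled by the vector. We obtain a cycle of length $r+4$ with holonomy
$\pm\lambda^8$.

To remove multiple edges, choose $\varphi(e)\in\Z/6$ for each edge $e$, with
distinct values on parallel edges. Replace each vertex $x$ by six copies
$(x,g)$, $g\in\Z/6$. Replace each edge $e$ from a row vertex $x$ to a column
vertex $y$ by six edges with the same label, joining $(x,g)$ to
$(y,g+\varphi(e))$. The new cycle is simple, and its holonomy is the sixth
power of the old one.
\end{proof}

\section{The parallelogram law}\label{sec:par}

Our aim now is to verify the hypothesis of Lemma~\ref{lem:cycle}. The
element $4[\lambda e_1]-4[\bar\lambda e_1]$ turns out to be the restriction
to $\T$ of a function which is quadratic modulo elementary relations. The
following lemma is proved in appendix~\ref{app:q}.

\begin{lem}\label{lem:q}
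There is a map $q:\CC\to\Z[S]$ with
$q(\lambda)=4[\lambda e_1]-4[\bar\lambda e_1]$ for $\lambda\in\T$, such that
for all $z,w\in\CC$ and $\lambda\in\T$:
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{q1} $q(\bar z)=-q(z)$, \ $q(-z)\equiv q(z)$ \ and \
$q(\sqrt2\,z)\equiv2q(z)$;
\item\label{q2} $q(z+w)+q(z-w)\equiv2q(z)+2q(w)$;
\item\label{q3} $q(\lambda z)\equiv q(z)+q(\lambda|z|)$.
\end{enumerate}
For $|z|,|w|\le2$ the costs of these congruences are bounded by an absolute
constant.
\end{lem}

\begin{pro}\label{pro:alg}
If $\lambda\in\T$ is algebraic, then $q(\lambda)\equiv0$.
\end{pro}

\begin{proof}
We compute in the quotient group $A=\Z[S]/{\equiv}$. Put
\[
b(z,w)=q(z+w)-q(z-w).
\]
Since $q$ is even, $b$ is symmetric and $b(0,w)=0$. From \ref{q2} we get
\[
b(z+z',w)+b(z-z',w)=2b(z,w).
\]
Taking $z'=z$ shows that the right-hand side equals $b(2z,w)$. As
$(z+z',z-z')$ is an arbitrary pair of complex numbers, $b$ is additive in
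each variable.

For real $x\ge0$ put $h(x)=q(\lambda\sqrt x)$. Then $h(2x)=2h(x)$ by
\ref{q1}, and $q(\lambda z)-q(z)=h(|z|^2)$ by \ref{q3}. Apply \ref{q2} to the
pair $(\sqrt{x/2},\,i\sqrt{y/2})$ and to its multiple by $\lambda$, and
subtract. This gives
\[
2h\bigl((x+y)/2\bigr)=2h(x/2)+2h(y/2),
\]
that is, $h(x+y)=h(x)+h(y)$. Thus $h$ extends to an additive map $\R\to A$,
and
\begin{equation}\label{eq:defect}
b(\lambda z,\lambda w)-b(z,w)=h\bigl(|z+w|^2-|z-w|^2\bigr)
=h\bigl(4\re(z\bar w)\bigr).
\end{equation}

Let $(z_j)$ be a basis of the number field $K=\Q(\lambda)$ over $\Q$, and let
$(z_j')$ be the dual basis for the trace form. For every $x\in K$ the sum
$\sum_j\Tr(xz_jz_j')$ is the trace of multiplication by $x$, so it equals
$\Tr(x)$. Hence $\sum_jz_jz_j'=1$. The tensor $\sum_jz_j\otimes z_j'$ in
$K\otimes_\Q K=K\otimes_\Z K$ does not depend on the choice of the basis, and
the dual basis of $(\lambda z_j)$ is $(\bar\lambda z_j')$. Therefore
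\[
\sum_j\lambda z_j\otimes\bar\lambda z_j'=\sum_jz_j\otimes z_j' .
\]
Apply the biadditive map $(z,z')\mapsto b(z,\overline{z'}/4)$ to this
equality. With $w_j=\overline{z_j'}/4$ and \eqref{eq:defect} we obtain
\[
0=\sum_j\bigl(b(\lambda z_j,\lambda w_j)-b(z_j,w_j)\bigr)
=h\Bigl(\re\sum_jz_jz_j'\Bigr)=h(1)=q(\lambda).\qedhere
\]
\end{proof}

For the count of components we need many values of $\lambda$ for which the
congruence is cheap.

\begin{pro}\label{pro:cheap}
There is an absolute constant $C$ with the following property. For all
integers $t\ge1$ and $0\le m\le2^t$, the number
$\lambda=(2^t+im)/|2^t+im|$ satisfies $q(\lambda)\equiv0$ at cost at most
$Ct$.
\end{pro}

\begin{proof}
All arguments of $q$ below have absolute value at most $2$, so each use of
Lemma~\ref{lem:q} has bounded cost.

By \ref{q1}, $q$ vanishes on real numbers. If $w$ is purely imaginary, then
\[
q(\sqrt2\,w)\equiv2q(w)\equiv q(w)+q(-w)=q(w)+q(\bar w)=0,
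\]
so $q\equiv0$ on the imaginary axis. If $z$ is a real multiple of $1+i$, then
$z=i\bar z$, and \ref{q3} gives $q(z)\equiv q(\bar z)+q(i|z|)\equiv-q(z)$.
Hence $q(\sqrt2\,z)\equiv2q(z)\equiv0$. Now put
\[
\rho(x,a)=q\bigl(\sqrt x\,(1+ia)\bigr),\qquad x,a\in[0,1].
\]
We have just shown that $\rho(x,0)\equiv\rho(x,1)\equiv0$ at bounded cost.

Given $a\in[0,1]$, write $a=(a'+\varepsilon)/2$ with $a'\in[0,1]$ and
$\varepsilon\in\{0,1\}$. Apply \ref{q2} to
\[
z=\sqrt{x/2}\,(1+ia),\qquad w=i\sqrt{x/2}\,(a'-\varepsilon)/2 .
\]
Since $q(w)\equiv0$, we find at bounded cost that
\[
\rho(x,a)\equiv2q(z)\equiv\rho(x/2,a')+\rho(x/2,\varepsilon)
\equiv\rho(x/2,a').
\]
Start with $a=m/2^t$ and $x=1/(1+a^2)$, so that $\rho(x,a)=q(\lambda)$. After
$t$ such steps the second argument is $0$ or $1$, and the claim follows.
\end{proof}

\section{The connected components}\label{sec:main}

We can now prove the three statements of the introduction. By
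\ref{par:dual}, the case $n=k=d$ of each of them is a statement about
dual-unitary gates.

\begin{thm}\label{thm:conn}
The space $\Bi(n,k)$ is connected if and only if $\min(n,k)\le2$.
\end{thm}

\begin{proof}
The identity matrix has $\theta=1$. By Example~\ref{exa:sign} and
Lemmas~\ref{lem:qls} and~\ref{lem:pad}, $\theta$ also takes the value $-1$
whenever $n,k\ge3$. In this case $\Bi(n,k)$ is disconnected by
Proposition~\ref{pro:const}.

For the converse we may assume $n\le2$, by \ref{par:dual}. The space
$\Bi(1,k)$ is the unitary group, and $\Bi(2,k)$ is connected by
Proposition~\ref{pro:two} in appendix~\ref{app:two}.
\end{proof}

\begin{thm}\label{thm:values}
For $\lambda\in\T$ the following conditions are equivalent.
\begin{enumerate}
\item $\lambda$ is algebraic.
\item $\lambda$ is a value of $\alpha$ on $\La(d)$ for all sufficiently large
odd $d$.
\item $\lambda$ is a value of $\theta$ on $\Bi(n,k)$ for all sufficiently
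large $n$ and $k$.
\item $\lambda=\theta(U)$ for some biunitary matrix $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and choose $\mu\in\T$ with $\mu^{48}=\lambda$. Then $\mu$ is
algebraic, so Proposition~\ref{pro:alg} and Lemma~\ref{lem:cycle} provide a
simple cycle with holonomy $\pm\lambda$. For all large $d$,
Proposition~\ref{pro:pack} gives $L\in\La(d)$ with $\alpha(L)=\pm\lambda$. If
$d$ is odd, the sign can be corrected by exchanging two rows
(Example~\ref{exa:sign}). This proves (2).

Lemmas~\ref{lem:qls} and~\ref{lem:pad} show that (2) implies (3). Clearly (3)
implies (4), and (4) implies (1) by Proposition~\ref{pro:const}.
\end{proof}

\begin{thm}\label{thm:count}
There is a constant $c>0$ such that $\Bi(d,d)$ has at least $2^{cd^2}$
connected components for every $d\ge3$, and $\La(d)$ has at least $2^{cd^2}$
connected components for every sufficiently large $d$.
\end{thm}

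\begin{proof}
It suffices to show that $\alpha$ takes at least $2^{cd^2}$ values on
$\La(d)$ for large $d$. Lemma~\ref{lem:qls} and Proposition~\ref{pro:const}
then give both claims for large $d$. The finitely many remaining spaces
$\Bi(d,d)$ with $d\ge3$ are covered by Theorem~\ref{thm:conn}, after
decreasing $c$.

For $t\ge1$ and $0<m<2^t$ put
\[
\mu_m=\frac{2^t+im}{2^t-im}.
\]
This is the square of the number $\lambda$ in Proposition~\ref{pro:cheap}. By
that proposition and Lemma~\ref{lem:cycle}, there is a simple cycle $Z_m$ of
length at most $C't$ with holonomy $\pm\mu_m^{24}$, where $C'$ is an absolute
constant.

We claim that many of the $\mu_m$ are multiplicatively independent. Let
$\mathcal P$ be the set of primes $p<2^t$ which are congruent to $1$ modulo
$4$. For each $p\in\mathcal P$ choose a Gaussian prime $\pi_p$ dividing $p$.
Let $\nu(m)\in\Z^{\mathcal P}$ be the vector of valuations of $\mu_m$ at the
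$\pi_p$. Since $\Z[i]/(\pi_p)=\Z/p$, there is an $m$ with $0<m<p$ such that
$\pi_p$ divides $2^t+im$. Then $\pi_p$ does not divide $2^t-im$, because it
does not divide $2^{t+1}$. So the supports of the vectors $\nu(m)$ cover
$\mathcal P$. On the other hand, every $p$ in the support of $\nu(m)$ divides
$4^t+m^2<5^{t+1}$, so each support has at most $t$ elements.

Choose a maximal linearly independent subfamily $(\nu(m))_{m\in M}$. Its
supports still cover $\mathcal P$, so $|M|\ge|\mathcal P|/t$. By the prime
number theorem for arithmetic progressions, $|M|\ge c_12^t/t^2$ for some
$c_1>0$ and all large $t$. The numbers $\mu_m$, $m\in M$, are
multiplicatively independent, as claimed.

Now take $t=\lfloor d/(2C')\rfloor$ and $s=\lfloor d/72\rfloor$. For each
$s$-element subset $I\subset M$, Proposition~\ref{pro:pack} applied to the
cycles $Z_m$, $m\in I$, gives a square $L_I\in\La(d)$ with
\[
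\alpha(L_I)=\pm\prod_{m\in I}\mu_m^{24}.
\]
These values are pairwise distinct, since their valuations are. For large $d$
we have $|M|/s\ge2^{t/2}$, and so their number is
\[
\binom{|M|}{s}\ge\Bigl(\frac{|M|}{s}\Bigr)^s\ge2^{st/2}.
\]
Both $s$ and $t$ grow linearly with $d$, and the theorem follows.
\end{proof}

\begin{rem}
Multiplication on the left and right by tensor products of unitaries is an
action of a connected group on $\Bi(n,k)$. Theorems~\ref{thm:conn}
and~\ref{thm:count} therefore also hold for biunitary matrices taken up to
this local equivalence.

By \ref{par:real}(3), the space $\Bi(d,d)$ has at most $9^{d^4}$ components.
We do not know the true order of growth between this bound and that of
Theorem~\ref{thm:count}. Nor do we know whether two biunitary matrices with
the same value of $\theta$ can always be joined by a path after extending
them by the identity as in Lemma~\ref{lem:pad}.
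\end{rem}

\appendix

\section{Construction of the quadratic function}\label{app:q}

This appendix contains the proof of Lemma~\ref{lem:q}. Until the final
rescaling, each congruence below is obtained from earlier ones in a fixed
number of steps. Its cost is therefore bounded by an absolute constant, and
we do not repeat this each time.

For a pair of vectors $(u,u')$ we write $u_\pm=(u\pm u')/\sqrt2$. If $(u,u')$
is an orthonormal pair in $\CC^6$ and $\lambda\in\T$, then
\begin{equation}\label{eq:basic}
[-u]\equiv[u],\qquad[u]+[u']\equiv[u_+]+[u_-],\qquad
[\lambda u]+[u']\equiv[u]+[\lambda u'].
\end{equation}
Each of these is one elementary relation, as one sees by completing both
sides to bases with the same vectors. Any two unit vectors are orthogonal to
a common third one. Hence the last congruence shows that
\begin{equation}\label{eq:chi}
[\lambda u]-[u]\equiv\chi(\lambda):=[\lambda e_1]-[e_1]
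\qquad\text{for all }u\in S.
\end{equation}

\subsection*{Separation of variables}

Let $X$ be the span of $e_1,e_2,e_3$ and $Y$ the span of $e_4,e_5,e_6$. For
$x\in X$ and $y\in Y$ with $|x|^2+|y|^2=1$ put
\[
g(x,y)=[x+y]+[x-y].
\]
Then $g(x,-y)=g(x,y)$ and $g(-x,y)\equiv g(x,y)$. Suppose that the Gram
matrices of a pair $(x,x')$ in $X$ and of a pair $(y,y')$ in $Y$ add up to
the identity. Then both $(x+y,x'+y')$ and $(x-y,x'-y')$ are orthonormal, and
\eqref{eq:basic} gives
\begin{equation}\label{eq:mix}
g(x,y)+g(x',y')\equiv g(x_+,y_+)+g(x_-,y_-).
\end{equation}

We claim that if $|x|=|x'|$, $|y|=|y'|$ and $|x|^2+|y|^2=1$, then
\begin{equation}\label{eq:sep}
g(x,y)-g(x',y)-g(x,y')+g(x',y')\equiv0 .
\end{equation}
Assume first that $x\perp x'$ and $y\perp y'$. Then \eqref{eq:mix} applies
both to $(y,y')$ and to $(y',y)$. Exchanging $y$ and $y'$ fixes $y_+$ and
changes the sign of $y_-$, so the two right-hand sides are equal. This is
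\eqref{eq:sep}. In general, choose $x''\in X$ of norm $|x|$ orthogonal to $x$
and $x'$, and $y''\in Y$ of norm $|y|$ orthogonal to $y$ and $y'$. The
left-hand side of \eqref{eq:sep} is the sum of the four analogous expressions
formed from one of the pairs $(x,x'')$, $(x'',x')$ and one of the pairs
$(y,y'')$, $(y'',y')$. The claim follows.

\subsection*{Dependence on the Gram matrix}

For $x\in X$ with $|x|\le1$ put
\[
Q(x)=g\bigl(x,\sqrt{1-|x|^2}\,e_4\bigr).
\]
We have $Q(-x)\equiv Q(x)$. By \eqref{eq:sep},
\begin{equation}\label{eq:Q}
g(x,y)-g(\tilde x,y)\equiv Q(x)-Q(\tilde x)
\qquad\text{if }|x|^2=|\tilde x|^2=1-|y|^2 .
\end{equation}
For a pair $(x,x')$ in $X$ with $|x|^2+|x'|^2\le1$ define
\[
\delta(x,x')=Q(x_+)+Q(x_-)-Q(x)-Q(x').
\]
Since $Q$ is even, $\delta(x',x)\equiv\delta(x,x')$. We claim that
\begin{equation}\label{eq:gram}
\delta(x,x')\equiv\delta(\tilde x,\tilde x')
\qquad\text{if the two pairs have the same Gram matrix.}
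\end{equation}
Indeed, this Gram matrix $G$ is positive semidefinite of trace at most $1$.
So $1-G$ is positive semidefinite, and it is the Gram matrix of some pair
$(y,y')$ in $Y$. Write down \eqref{eq:mix} for $(x,x')$ and for
$(\tilde x,\tilde x')$, with the same $(y,y')$, and subtract. Corresponding
vectors have equal norms, so four applications of \eqref{eq:Q} give
\eqref{eq:gram}.

Next let $\lambda\in\T$ and $y=\sqrt{1-|x|^2}\,e_4$. Since
$\lambda x\pm y=\lambda(x\pm\bar\lambda y)$, we get from \eqref{eq:chi} that
\[
Q(\lambda x)-Q(x)\equiv2\chi(\lambda)+g(x,\bar\lambda y)-g(x,y).
\]
Together with \eqref{eq:sep}, this shows that
\begin{equation}\label{eq:phase}
Q(\lambda x)-Q(x)\equiv Q(\lambda\tilde x)-Q(\tilde x)
\qquad\text{if }|x|=|\tilde x|\le1 .
\end{equation}

\subsection*{Antisymmetrization}

Let $\bar x$ denote the coordinatewise complex conjugate of $x$, and put
\[
P(x)=Q(x)-Q(\bar x),\qquad x\in X,\ |x|\le1 .
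\]
Then $P(\bar x)=-P(x)$ and $P(-x)\equiv P(x)$, and $P$ vanishes on real
vectors. Applying \eqref{eq:phase} to $(\lambda,x)$ and to
$(\bar\lambda,\bar x)$, with $\tilde x=|x|e_1$, gives
\begin{equation}\label{eq:Pphase}
P(\lambda x)\equiv P(x)+P(\lambda|x|e_1).
\end{equation}

Call a pair $(x,x')$ \emph{admissible} if $\langle x,x'\rangle$ is real or
$|x|=|x'|$. The Gram matrix of $(\bar x,\bar x')$ is that of $(x,x')$ in the
first case and that of $(x',x)$ in the second. If $|x|^2+|x'|^2\le1$, then
\eqref{eq:gram} gives $\delta(x,x')\equiv\delta(\bar x,\bar x')$ in both
cases, which means that
\[
P(x_+)+P(x_-)\equiv P(x)+P(x').
\]
Taking $x'=0$ we find
\begin{equation}\label{eq:scale}
P(x)\equiv2P(x/\sqrt2)\qquad\text{for }|x|\le1 .
\end{equation}
Consequently, every admissible pair with $|x|^2+|x'|^2\le1/2$ satisfies
\begin{equation}\label{eq:adm}
P(x+x')+P(x-x')\equiv2P(x)+2P(x').
\end{equation}

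On the line $\CC e_1$ we can remove the admissibility assumption at the price
of a factor $2$. Let $x,x'\in\CC e_1$ with $|x|\le|x'|\le1/3$, and put
$v=\sqrt{|x'|^2-|x|^2}\,e_2$. Then $P(v)=0$. Let $\Sigma$ be the sum of the
four elements $P(x\pm x'\pm v)$. The pairs $(x\pm x',v)$ are orthogonal, and
$|x\pm x'|^2+|v|^2\le4|x'|^2<1/2$. So \eqref{eq:adm} gives
\[
\Sigma\equiv2P(x+x')+2P(x-x').
\]
The pairs $(x\pm v,x')$ consist of vectors of equal norm, and the pair
$(x,v)$ is orthogonal. So \eqref{eq:adm} also gives
\[
\Sigma\equiv2P(x+v)+2P(x-v)+4P(x')\equiv4P(x)+4P(x').
\]
Since $P$ is even, the roles of $x$ and $x'$ may be exchanged. Hence
\begin{equation}\label{eq:par}
2P(x+x')+2P(x-x')\equiv4P(x)+4P(x')
\end{equation}
for all $x,x'\in\CC e_1$ of norm at most $1/3$.

\subsection*{Rescaling}

For $z\in\CC$ let $n\ge0$ be the least integer with $|z|\le2^n$, and define
\[
q(z)=2\cdot4^n\,P(2^{-n}z\,e_1).
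\]
For $\lambda\in\T$ we have $Q(\lambda e_1)=2[\lambda e_1]$, so
$q(\lambda)=4[\lambda e_1]-4[\bar\lambda e_1]$ as required. Clearly
$q(\bar z)=-q(z)$. By \eqref{eq:scale}, the congruence class of $q(z)$ does
not change if we use a larger $n$. Given $z$ and $w$, we may thus use one and
the same $n$, with $|z|,|w|\le2^n/3$, for all terms in \ref{q1}--\ref{q3}.
Then \ref{q1} follows from the evenness of $P$ and \eqref{eq:scale}, \ref{q2}
from \eqref{eq:par}, and \ref{q3} from \eqref{eq:Pphase}. If $|z|,|w|\le2$ we
can take $n=3$, so the costs are bounded by an absolute constant. This proves
Lemma~\ref{lem:q}.

\section{The space $\Bi(2,k)$}\label{app:two}

The argument below rests on a normal form of the kind found in \cite{Sr}. We
derive the part which we need.

\begin{pro}\label{pro:two}
For every $k\ge1$ the space $\Bi(2,k)$ is path-connected.
\end{pro}

\begin{proof}
Let $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be
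biunitary. We join it to the identity. Left multiplication by $1\otimes W$,
with $W$ in the connected group $\mathrm U(k)$, preserves $\Bi(2,k)$. By the
polar decomposition we may therefore assume that $A$ is positive
semidefinite. Unitarity of $U$ and $U^\Gamma$ then gives
\begin{gather*}
BB^*=B^*B=CC^*=C^*C=1-A^2,\qquad DD^*=D^*D=A^2,\\
AC^*+BD^*=0,\qquad AB^*+CD^*=0 .
\end{gather*}
A normal matrix $N$ commutes with $N^*N$. Hence $B$, $C$ and $D$ commute with
$A^2$, and so with $A$. It follows that $U$ is the orthogonal direct sum of
biunitary operators on the spaces $\CC^2\otimes E$, where $E$ runs through
the eigenspaces of $A$. We can deform the summands separately, so we may
assume that $A$ is a scalar $\cos t$, with $0\le t\le\pi/2$.

If $t=0$, then $U$ is block diagonal. The block diagonal unitaries form a
path-connected subset of $\Bi(2,k)$ which contains the identity.

If $0<t<\pi/2$, then $B=\beta\sin t$ and $C=\gamma\sin t$ with unitary
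matrices $\beta$ and $\gamma$. The last two equations above give
$D=-\gamma\beta\cos t=-\beta\gamma\cos t$. So $\beta$ and $\gamma$ commute,
and $U=U_t$, where
\[
U_\tau=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}
\begin{pmatrix}\cos\tau&\sin\tau\\\sin\tau&-\cos\tau\end{pmatrix}
\begin{pmatrix}1&0\\0&\beta\end{pmatrix}.
\]
The block transpose of $U_\tau$ is obtained by exchanging $\beta$ and
$\gamma$. Hence $U_\tau$ is biunitary for every $\tau$, and $U_0$ is block
diagonal.

If $t=\pi/2$, then $A=D=0$. The unitaries of this shape form a path-connected
subset of $\Bi(2,k)$. It contains the matrix $U_{\pi/2}$ with
$\beta=\gamma=1$, which the path $U_\tau$ joins to a block diagonal matrix.
\end{proof}

\begin{thebibliography}{JM\.ZL20}

\bibitem[AT92]{AT}
N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs},
Combinatorica \textbf{12} (1992), 125--134.

\bibitem[BCP25]{BCP}
B.~Bertini, P.~W. Claeys and T.~Prosen, \emph{Exactly solvable many-body
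dynamics from space-time duality}, arXiv:2505.11489.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[BKP19]{BKP}
B.~Bertini, P.~Kos and T.~Prosen, \emph{Exact correlation functions for
dual-unitary lattice models in $1+1$ dimensions}, Phys. Rev. Lett.
\textbf{123} (2019), 210601.

\bibitem[BN17]{BN}
T.~Benoist and I.~Nechita, \emph{On bipartite unitary matrices generating
subalgebra-preserving quantum operations}, Linear Algebra Appl. \textbf{521}
(2017), 70--103.

\bibitem[BZ15]{BZ}
A.~Bondal and I.~Zhdanovskiy, \emph{Symplectic geometry of unbiasedness and
critical points of a potential}, arXiv:1507.00081.

\bibitem[Gle57]{Gl}
A.~M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space},
J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem[Jes68]{Je}
B.~Jessen, \emph{The algebra of polyhedra and the Dehn--Sydler theorem},
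Math. Scand. \textbf{22} (1968), 241--256.

\bibitem[JM\.ZL20]{JMZL}
B.~Jonnadula, P.~Mandayam, K.~\.Zyczkowski and A.~Lakshminarayan,
\emph{Entanglement measures of bipartite quantum gates and their
thermalization under arbitrary interaction strength}, Phys. Rev. Research
\textbf{2} (2020), 043126; arXiv:1909.08139.

\bibitem[KS96]{KS}
U.~Krishnan and V.~S. Sunder, \emph{On biunitary permutation matrices and
some subfactors of index 9}, Trans. Amer. Math. Soc. \textbf{348} (1996),
4691--4736.

\bibitem[Mil64]{Mi}
J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math.
Soc. \textbf{15} (1964), 275--280.

\bibitem[MV16]{MV}
B.~Musto and J.~Vicary, \emph{Quantum Latin squares and unitary error bases},
Quantum Inf. Comput. \textbf{16} (2016), 1318--1332.

\bibitem[RV19]{RV}
D.~Reutter and J.~Vicary, \emph{Biunitary constructions in quantum
information}, High. Struct. \textbf{3} (2019), 109--154.

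\bibitem[See26]{Se}
Seelman, \emph{The entangling power of non-2-unitary dual qutrit gates is at
most 15/16}, note, 2026, \url{https://irsi.ai/notes/ame-qutrit/}.

\bibitem[Sri00]{Sr}
R.~Srinivasan, \emph{Connections on small vertex models}, Proc. Indian Acad.
Sci. Math. Sci. \textbf{110} (2000), 35--53.

\bibitem[T\.Z06]{TZ}
W.~Tadej and K.~\.Zyczkowski, \emph{A concise guide to complex Hadamard
matrices}, Open Syst. Inf. Dyn. \textbf{13} (2006), 133--177;
arXiv:quant-ph/0512154.

\end{thebibliography}

\end{document}
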